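\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\title{Homogeneous Star Products of Weyl Type on Cotangent Bundles:\\
Classification and the Fedosov Product in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\W}{\mathcal W}
\newcommand{\im}{\mathrm i}
\newcommand{\starw}{*_{\mathrm W}}
\newcommand{\starf}{*_{\mathrm F}}
\newcommand{\wrep}{\varrho_{\mathrm W}}
\newcommand{\srep}{\varrho_{\mathrm S}}
\newcommand{\frep}{\varrho_{\mathrm F}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\li}{\tfrac{\lambda}{\im}}
\newcommand{\il}{\tfrac{\im}{\lambda}}
\newenvironment{PROOF}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
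\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{COROLLARY}[LEMMA]{Corollary}
\newtheorem{DEFINITION}[LEMMA]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We show that the natural homogeneous star products of Weyl type on a cotangent bundle $T^*Q$ correspond bijectively to pairs $(\phi,a)$ of a formal exponential map and an even amplitude, and we give a closed formula for a representation of each by differential operators. Such a product comes from a Fedosov construction if and only if $a=1$. For every homogeneous symplectic connection we solve Fedosov's recursion to all orders by means of one ordinary differential equation. For the lift of a connection on $Q$, the Fedosov product and the Weyl ordered product of Bordemann, Neumaier and Waldmann are related by an explicit quotient of Jacobi determinants. They coincide if and only if the connection is formally simply harmonic and the one-form used in the ordering is Killing. For a non-flat Riemannian or Lorentzian metric they differ at order four at the latest, and this is sharp. Gutt's product on the cotangent bundle of a Lie group is a Fedosov product exactly when the group is nilpotent.
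\end{abstract}

\section{Introduction}

Star products in the sense of \cite{BFFLS} exist on all symplectic manifolds \cite{DL83,Fed94}. Fedosov's construction \cite{Fed94} even attaches a distinguished star product $*_\nabla$ to each torsion-free symplectic connection $\nabla$. It does so by a recursion which can seldom be solved.

On a cotangent bundle $T^*Q$ one asks in addition for homogeneity in the momenta. DeWilde and Lecomte \cite{DL83a} proved that homogeneous star products exist and that those of Weyl type are mutually equivalent. Bordemann, Neumaier and Waldmann proved that $*_\nabla$ is homogeneous whenever $\nabla$ is \cite[Thm.~3.3]{BNW}. From a torsion-free connection $\nabla_0$ on $Q$ they obtained two products of Weyl type. The first is $\starf=*_{\nabla^0}$, where $\nabla^0$ is a canonical lift of $\nabla_0$. They represent it by differential operators through two recursively defined equivalences. The second, $\starw$, depends also on a one-form $\alpha$ and has the explicit representation $\wrep=\srep\circ N$ \cite[Thm.~7.3]{BNW}. Here $\srep$ is the standard ordering and $N$ the exponential of a second order operator. A computation at second order shows that $\starf\neq\starw$ on $T^*S^2$.

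Our aim is to replace the recursions by closed formulas, to find all products of this kind, and to decide when $\starf=\starw$. The case $Q=\mathbb R^n$ indicates how to proceed. There the Weyl quantization $A$ of a function $f$ polynomial in the momenta, and conversely the Weyl symbol $f$ of an operator $A$ with kernel $k_A$, are given by
\begin{align}
\int\psi_1A\psi_2&=\int f(q,\li\partial_v)\big[\psi_1(q-\tfrac v2)\psi_2(q+\tfrac v2)\big]_{v=0}\,dq, \label{flat1}\\
f(q,p)&=\int k_A(q-\tfrac v2,q+\tfrac v2)\,e^{\im p\cdot v/\lambda}\,dv. \label{flat2}
\end{align}
On a manifold we can read both formulas in normal coordinates centred at $q$, but then they are no longer inverse to each other. It turns out that (\ref{flat1}) leads to $\starw$ and (\ref{flat2}) to $\starf$.

Several ingredients are known. The idea of obtaining a flat connection on the Weyl bundle of $T^*Q$ from symbols in all normal charts is due to Fedosov \cite{Fed01}, who expressed such a connection by the Riemannian exponential map. The special case $\phi=\exp$, $\chi=\id$ of Proposition~\ref{ConnProp} below should be attributed to him. See also \cite{EW} for the role of exponential maps, and \cite{Tos,BS} for recursive computations on cotangent bundles. Geodesic midpoint quantizations with various amplitudes occur in \cite{Und,Pfl,KO,DLS}. The Weyl symbol was recognized as a trace against a reflection in \cite{Gro,Roy}, a point of view carried to $T^*Q$ in \cite{KO}; it underlies our Theorem~\ref{FedTheo}. Gutt and Rawnsley \cite{GR03} described the equivalences between natural star products, and Lemma~\ref{TransLem} adapts their argument. We prove the following.

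\begin{itemize}
\item For \emph{every} homogeneous torsion-free symplectic connection $\nabla$ on $T^*Q$ we give the Fedosov derivation, the Fedosov-Taylor series and a faithful representation of the polynomial subalgebra of $*_\nabla$ in closed form (Theorem~\ref{SolveTheo}). The only input is the solution of a third order differential equation for curves in $Q$, which for $\nabla=\nabla^0$ is solved by the geodesics.

\item The natural homogeneous star products of Weyl type are classified, not merely up to equivalence, by pairs $(\phi,a)$ (Theorem~\ref{ClassTheo}). Such a product is a Fedosov product, for some connection, Weyl curvature and normalization, if and only if $a=1$ (Theorem~\ref{FedTheo}). Xu \cite{Xu} asked whether all Vey star products are Fedosov products; within our class this says exactly which ones are.

\item The ordering prescription of $\starf$ is
\[
\frep(f)=\srep\big(N\,J(q,\li\partial_p)f\big),
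\]
where $J$ is the explicit quotient (\ref{Jdef}) of Jacobi determinants (Theorem~\ref{JTheo}).

\item For an arbitrary torsion-free $\nabla_0$ we have $\starw=\starf$ if and only if the exponential maps preserve volume to infinite order and $\alpha$ is Killing. In every other case $\starw$ is not a Fedosov product at all (Theorem~\ref{EqualTheo}). Metrics and Lie groups are worked out in Corollary~\ref{MetricCor} and Section~\ref{LieSec}.
\end{itemize}
We do not classify products which are not of Weyl type, and we do not discuss convergence.

\medskip
\noindent{\bf Convention:} We sum over repeated indices, $n=\dim Q$, and statements of \cite{BNW} are numbered as in the arXiv version. A \emph{formal} function or map on $TQ$ is a Taylor series along the zero section with smooth coefficients. When convenient we choose a smooth representative by Borel's lemma. Identities polynomial in $\lambda$ may be checked for real $\lambda\ne0$, and expressions such as $e^{\im p\cdot v/\lambda}$ are meant in this sense.

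\section{Weyl orderings on cotangent bundles}\label{OrderSec}

In this section we introduce a family of ordering prescriptions and show that it is a single orbit of a group of equivalence transformations.

We write star products as $f*g=\sum_r(\im\lambda/2)^rM_r(f,g)$ with bidifferential $M_r$ and unit $1$. The antisymmetric part of $M_1$ is the Poisson bracket, $\{q^i,p_j\}=\delta^i_j$. The product is \emph{natural} if $M_r$ has order at most $r$ in each argument. It is of \emph{Weyl type} if the $M_r$ are real and $M_r(f,g)=(-1)^rM_r(g,f)$. It is \emph{homogeneous} if $M_r$ has degree $-r$ with respect to the Liouville field $p_i\partial_{p_i}$. Let $\mathcal N$ be the set of star products on $T^*Q$ with these three properties. It contains $\starf$, by \cite[Thm.~3.3]{BNW} and \cite[Lemma~3.3, Thm.~3.4]{BW}.

Let $\mathcal P$ be the space of smooth functions on $T^*Q$ polynomial in the momenta, with $\lambda$ adjoined as a polynomial variable. A star product is determined by its values on $\mathcal P$. Let $\mathcal A$ be the algebra spanned by all $\lambda^kA$, where $A$ is a differential operator of order at most $k$ on half-densities on $Q$.

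In induced coordinates $(q,v)$ on $TQ$ the half-density $|dq\,dv|^{1/2}$ transforms like $|dq|$. Hence we can pair $f\in\mathcal P$ with a formal half-density $F$ on $TQ$ of compact support in $q$:
\[
\langle f,F\rangle:=\int_Qf(q,\li\partial_v)F\big|_{v=0}.
\]
This pairing is non-degenerate. Transposition, $\langle\mathcal X^tf,F\rangle=\langle f,\mathcal XF\rangle$, reverses products, fixes functions of $q$, and satisfies in a chart
\begin{equation}\label{transp}
(v^k)^t=\li\partial_{p_k},\qquad(\partial_{v^k})^t=\il p_k,\qquad(\partial_{q^k})^t=-\partial_{q^k}.
\end{equation}

\begin{DEFINITION}
A formal exponential map $\phi$ is a family of formal maps $\phi_q:T_qQ\to Q$ with $\phi_q(0)=q$ and $d_0\phi_q=\id$. An amplitude is a real formal function $a$ on $TQ$, even in $v$, with $a(q,0)=1$. We put $\hat a:=a(q,\li\partial_p)$.
\end{DEFINITION}

Given $\phi$, define in a chart
\[
E(q,v):=\big(\phi_q(-\tfrac v2),\phi_q(\tfrac v2)\big)=(x_-,x_+),\qquad
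j_\pm:=\det(d\phi_q)(\pm\tfrac v2).
\]
A change of chart with Jacobian $\kappa$ multiplies $\det dE$ by $\kappa(x_-)\kappa(x_+)/\kappa(q)^2$ and $j_\pm$ by $\kappa(x_\pm)/\kappa(q)$. So $\det dE/(j_-j_+)$ is globally defined, and it is an amplitude. For a half-density $\Psi$ on $Q\times Q$ put
\[
\mathcal U_{\phi,a}\Psi:=a\,\big(\det dE/(j_-j_+)\big)^{1/2}E^*\Psi .
\]
We define $\varrho_{\phi,a}(f)$ by $\int\psi_1\varrho_{\phi,a}(f)\psi_2=\langle f,\mathcal U_{\phi,a}(\psi_1\otimes\psi_2)\rangle$ for compactly supported half-densities $\psi_1,\psi_2$. In a chart this reads
\begin{equation}\label{rho}
\int\psi_1\,\varrho_{\phi,a}(f)\psi_2=\int f(q,\li\partial_v)\Big[a\,\frac{\det dE}{\sqrt{j_-j_+}}\,\psi_1(x_-)\psi_2(x_+)\Big]_{v=0}dq .
\end{equation}
Let $f$ be homogeneous of degree $k$ in $p$. Integration by parts shows that $\varrho_{\phi,a}(f)$ is $(\lambda/\im)^k$ times an operator of order $k$ with principal symbol $f$. Thus $\varrho_{\phi,a}:\mathcal P\to\mathcal A$ is bijective, and we denote by $*_{\phi,a}$ the pull-back of the operator product. By (\ref{transp}),
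\begin{equation}\label{hata}
\varrho_{\phi,a}=\varrho_{\phi,1}\circ\hat a .
\end{equation}

Let $\mathfrak s$ be the Lie algebra of series $S=\sum_{r=2,4,\dots}\lambda^rS_r$, where $S_r$ is a real differential operator on $T^*Q$ of order at most $r+1$, homogeneous of degree $-r$. By the Baker-Campbell-Hausdorff formula $\mathcal G:=\exp\mathfrak s$ is a group. It acts on $\mathcal P$, because $S_r$ lowers the degree by $r$.

\begin{PROPOSITION}\label{OrbitProp}
The maps $\varrho_{\phi,a}$ are pairwise distinct and form one free orbit under composition with $\mathcal G$ from the right.
\end{PROPOSITION}
\begin{PROOF}
The maps $E$ which occur are exactly the formal diffeomorphisms $TQ\to Q\times Q$ with $E=(q-\frac v2,q+\frac v2)+O(v^2)$ which intertwine $v\mapsto-v$ with the exchange of the factors. Any two differ by composition with a unique formal diffeomorphism $\Lambda$ of $TQ$ which commutes with $v\mapsto-v$ and has the form $(q+O(v^2),v+O(v^3))$. Moreover $\mathcal U_{\phi,a}$ determines $E$, hence $\phi$ and $a$. So the group of operators $a_1\Lambda^*$, with $a_1$ an amplitude, acts simply transitively on the $\mathcal U_{\phi,a}$.

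Each $a_1\Lambda^*-\id$ raises the order in $v$ by at least two. Hence this group consists of the exponentials of the real first order operators
\[
\mathcal X=\sum_{r=2,4,\dots}\big(X^i_r\partial_{q^i}+Y^i_{r+1}\partial_{v^i}+Z_r\big),
\]
where subscripts give the degree in $v$. By (\ref{transp}),
\[
\mathcal X^t=\sum_r(\li)^r\big(-\partial_{q^i}\circ X_r^i(q,\partial_p)+p_iY^i_{r+1}(q,\partial_p)+Z_r(q,\partial_p)\big)\in\mathfrak s .
\]
Conversely, an operator of degree $-r$ is a sum of terms $h(q)p^I\partial_q^K\partial_p^L$ with $|L|=r+|I|$. Its order is at most $r+1$ exactly when $|I|+|K|\le1$ in all terms. So $\mathcal X\mapsto\mathcal X^t$ is a bijection onto $\mathfrak s$. Finally, replacing $\mathcal U$ by $e^{\mathcal X}\mathcal U$ replaces $\varrho$ by $\varrho\circ e^{\mathcal X^t}$.
\end{PROOF}

\section{Solution of the homogeneous Fedosov recursion}\label{SolveSec}

We first recall Fedosov's theorems in the form of \cite[Thms.~2.1, 2.2]{BNW}. Let $\W$ be the bundle of formal Weyl algebras with the fibrewise Weyl product $\circ$, let $\sigma$ be the projection onto symmetric degree zero, and let $\delta,\delta^*,\delta^{-1}$ be the usual operators. The total degree is the symmetric degree plus twice the degree in $\lambda$. Let $\nabla$ be a torsion-free symplectic connection, so that $\nabla^2=\il\ad R$ with $R$ of symmetric degree two. Suppose that
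\begin{equation}\label{Dwide}
\mathcal D=-\delta+\nabla+\il\ad r
\end{equation}
has square zero, where $r$ is a $\W$-valued one-form of total degree at least two. Then every $f$ has a unique lift $\tau(f)$ with $\mathcal D\tau(f)=0$ and $\sigma\tau(f)=f$, and $\sigma(\tau(f)\circ\tau(g))$ is a star product. We call any such product a \emph{Fedosov product}. The product $*_\nabla$ belongs to the unique $r$ of total degree at least three with
\begin{equation}\label{req}
\delta r=R+\nabla r+\il r\circ r,\qquad\delta^{-1}r=0 .
\end{equation}

A torsion-free connection $\nabla_0$ on $Q$ gives the coframe $dq^i$, $\vartheta_i=dp_i-\Gamma^k_{ij}p_kdq^j$ on $T^*Q$, with $\omega_0=dq^i\wedge\vartheta_i$. It identifies $T(T^*Q)$ with the pull-back of $TQ\oplus T^*Q$. We write $(y,\eta)$ for the fibre coordinates, $\nabla^\pi$ for the pull-back connection and $X^h$ for horizontal lifts. Then $y^i\circ\eta_j-\eta_j\circ y^i=\im\lambda\delta^i_j$. On one-forms, $\delta^*$ replaces $dq^i,\vartheta_i$ by $y^i,\eta_i$.

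Let $\nabla$ be a homogeneous torsion-free symplectic connection on $T^*Q$. It induces a connection $\nabla_0$ on the zero section \cite[Def.~A.5]{BNW}. Since $\omega_0$ vanishes on pairs of horizontal vectors, the formula
\begin{equation}\label{bdef}
p\cdot b(X):=\tfrac12\,\omega_0(X^h,\nabla_{X^h}X^h)
\end{equation}
is tensorial in $X$. By homogeneity it is linear in $p$, so it defines a cubic map $b:TQ\to TQ$. The following is contained in the proof of \cite[Prop.~A.6]{BNW}.

\begin{LEMMA}\label{bLem}
$\nabla$ is determined by $(\nabla_0,b)$. The lift $\nabla^0$ of $\nabla_0$ has $b=0$.
\end{LEMMA}
\begin{PROOF}
The difference of two such connections, lowered with $\omega_0$, is a symmetric three-tensor homogeneous of degree one. The coefficient of a term with $k$ factors $\vartheta$ is smooth and of degree $1-k$ in $p$. It vanishes for $k\ge2$. For $k=1$ it is independent of $p$ and gives the difference of the induced connections. If this vanishes, the term with $k=0$ is the difference of the forms $2p\cdot b$. By \cite[Def.~A.4]{BNW} the vertical part of $\nabla^0_{X^h}Y^h$, evaluated on $Z$, is
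\[
p\cdot\big(\tfrac12R_0(X,Y)Z-\tfrac16R_0(Z,X)Y-\tfrac16R_0(Z,Y)X\big),
\]
where $R_0$ is the curvature of $\nabla_0$. This vanishes for $X=Y=Z$.
\end{PROOF}

Now let $\phi$ be a formal exponential map and $\nabla_0$ the unique torsion-free connection with $\phi=\exp+O(y^3)$. Let $\chi_q:T_qQ\to T_qQ$ be a family of formal maps with $\chi_q(y)=y+O(y^3)$. For $A\in\mathcal A$ we define a section of $\W$ by
\begin{equation}\label{Tdef}
T(A)(q,p):=\text{Weyl symbol of }\ e^{-\im p\cdot\chi_q/\lambda}\,(\phi_q^*A)\,e^{\im p\cdot\chi_q/\lambda}.
\end{equation}
The operator on the right acts on half-densities on the vector space $T_qQ$. Its symbol is formal in $y$ and polynomial in $\eta,p,\lambda$, and $T(AB)=T(A)\circ T(B)$. Write $\nabla_i$ for the horizontal covariant derivative on $TQ$, and put $\Xi_i:=(\partial_y\phi)^{-1}\nabla_i\phi$ and
\begin{equation}\label{Hdef}
H:=\vartheta_k\chi^k+\Big(p_k\nabla_i\chi^k-\big(\eta_k+p_l\partial_{y^k}\chi^l\big)\Xi_i^k\Big)dq^i .
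\end{equation}
We split $H=H_0+H_1+H_2+r$ into the parts of degree $0$, $1$, $2$ and at least $3$ in $(y,\eta)$.

\begin{PROPOSITION}\label{ConnProp}
Let $\mathcal D:=\nabla^\pi+\il\ad H$ and $\nabla:=\nabla^\pi+\il\ad H_2$.
\begin{enumerate}
\item $\mathcal DT(A)=0$ for all $A\in\mathcal A$, and $\mathcal D^2=0$.
\item $\nabla$ is a homogeneous torsion-free symplectic connection inducing $\nabla_0$, whose cubic map is given by $p\cdot b(y)=\delta^*H_2$. Moreover (\ref{Dwide}) and the first equation in (\ref{req}) hold.
\item Let $\chi^{\rm odd}$ be the odd part of $\chi$ and $\tilde\phi_q:=\phi_q\circ(\chi_q^{\rm odd})^{-1}$. The Fedosov product of $\mathcal D$ is $*_{\tilde\phi,1}$, and $\tau(f)=T(\varrho_{\tilde\phi,1}(f))$ for $f\in\mathcal P$.
\end{enumerate}
\end{PROPOSITION}
\begin{PROOF}
1. We compute over a point of $Q$, in a chart whose Christoffel symbols vanish there. Then $\nabla^\pi=d$, $\vartheta_k=dp_k$ and $\nabla_i=\partial_{q^i}$. We have $\partial_{q^i}(\phi_q^*A)=[\Lie_{\Xi_i},\phi_q^*A]$, and on half-densities $\li\Lie_{\Xi_i}$ has the Weyl symbol $\eta\cdot\Xi_i$. The conjugation in (\ref{Tdef}) turns this symbol into $(\eta+\partial_y(p\cdot\chi))\cdot\Xi_i$. Differentiating (\ref{Tdef}) therefore gives
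\[
dT(A)=\il\big[-d(p\cdot\chi)+(\eta+\partial_y(p\cdot\chi))\cdot\Xi_i\,dq^i,\;T(A)\big]=-\il[H,T(A)] .
\]
The curvature of $\mathcal D$ takes values in the continuous $\mathbb C[[\lambda]]$-linear derivations of the fibres, and it annihilates every $T(A)$. At our point $T(q^i)=q^i+y^i$ and $T(\li\partial_{q^i})=p_i+\eta_i$ up to terms of total degree at least two. These elements generate the fibre topologically, so the curvature vanishes.

2. Since $\Xi^k_i=\delta^k_i+O(y^2)$ and $\nabla_i\chi=O(y^3)$, we find
\[
H_0=-p_idq^i,\qquad H_1=\vartheta_ky^k-\eta_idq^i,\qquad H_2=\tfrac12h_{ijk}y^jy^kdq^i,
\]
with $h_{ijk}$ linear in $p$. Now $H_0$ is central and $\il\ad H_1=-\delta$, which gives (\ref{Dwide}). As $H_2$ is quadratic, $\nabla$ is a symplectic linear connection, namely
\[
\nabla_XY=\nabla^\pi_XY+h_{ijk}\,dq^i(X)\,dq^k(Y)\,\partial_{p_j}.
\]
It is therefore homogeneous and induces $\nabla_0$, and (\ref{bdef}) gives $p\cdot b(y)=\frac12h_{ijk}y^iy^jy^k=\delta^*H_2$. The part of total degree $-1$ of $\mathcal D^2=0$ reads $\delta\nabla+\nabla\delta=0$, which says that $\nabla$ is torsion-free.

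The remaining part says that $R-\delta r+\nabla r+\il r\circ r$ is central, that is, of symmetric degree zero. But $r$ is affine in $\eta$, so $\il r\circ r$ reduces to a fibrewise Poisson bracket. Hence all four terms have symmetric degree at least two, and their sum vanishes.

3. The Weyl symbol at the origin of an operator with kernel $k$ is $\int k(-\frac v2,\frac v2)\,dv$. Thus
\begin{equation}\label{symb}
\sigma T(A)(q,p)=\int\sqrt{j_-j_+}\;k_A(E(q,v))\;e^{2\im p\cdot\chi_q^{\rm odd}(v/2)/\lambda}\,dv .
\end{equation}
Substitute $\tilde v=2\chi^{\rm odd}_q(v/2)$. Then $E(q,v)=\tilde E(q,\tilde v)$. The derivative of an odd map is even, so $j_\pm=\tilde\jmath_\pm\det(\partial\tilde v/\partial v)$ for both signs. Hence (\ref{symb}) does not change when $(\phi,\chi)$ is replaced by $(\tilde\phi,\id)$, and we may assume $\chi=\id$.

For $A=\varrho_{\phi,1}(f)$ we change variables by $E$ on the left of (\ref{rho}). This shows that $\sqrt{j_-j_+}\,k_A(E(q,\cdot))$ is the distribution $F\mapsto f(q,\li\partial_v)F|_{v=0}$. So (\ref{symb}) equals $f(q,p)$. By part 1 and the uniqueness of lifts, $T(A)=\tau(f)$. The claim follows because $T$ is multiplicative.
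\end{PROOF}

It remains to choose $\phi$ and $\chi$ so that $\delta^{-1}r=0$. Given $(\nabla_0,b)$, consider curves $c(s)$ in $Q$ satisfying
\begin{equation}\label{ode}
s\,\nabla_s^2c'+3\,\nabla_sc'+s\,b(c')=0,
\end{equation}
where $\nabla_s$ is the $\nabla_0$-derivative along $c$. Insert $c=\sum_kc_ks^k$ in a chart. The coefficient of $s^{k-2}$ is $(k-1)k(k+1)c_k$ plus an expression in $c_0,\dots,c_{k-1}$. So there is a unique formal solution with given $c(0)$ and $c'(0)$. Since (\ref{ode}) is invariant under rescaling of $s$, the coefficient $c_k$ is a homogeneous polynomial of degree $k$ in $c'(0)$. Thus $c(1)$ makes sense as a formal series in $c'(0)$. The formal map $(c(0),c'(0))\mapsto(c(1),-c'(1))$ is invertible, and we define
\begin{equation}\label{phichi}
\phi_q(y):=c(0),\qquad\chi_q(y):=y-(\nabla_sc')(1)\qquad\text{for }(q,y)=(c(1),-c'(1)).
\end{equation}
Since $\nabla_sc'$ is of third order in $c'(0)$, we have $\phi=\exp+O(y^3)$ and $\chi=y+O(y^3)$. For $b=0$ the solutions are the geodesics, so that $\phi=\exp$ and $\chi=\id$.

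\begin{THEOREM}\label{SolveTheo}
Let $\nabla$ be any homogeneous torsion-free symplectic connection on $T^*Q$, with data $(\nabla_0,b)$, and define $\phi,\chi$ by (\ref{ode}) and (\ref{phichi}). Then the solution of Fedosov's equations (\ref{req}) is the part of (\ref{Hdef}) of degree at least three in $(y,\eta)$. Moreover
\[
*_\nabla=*_{\tilde\phi,1},\qquad\tau(f)=T(\varrho_{\tilde\phi,1}(f))\quad(f\in\mathcal P),
\]
with $\tilde\phi=\phi\circ(\chi^{\rm odd})^{-1}$. The quantization map of $*_\nabla$ is (\ref{rho}) for the pair $(\tilde\phi,1)$, and its inverse is (\ref{symb}). In particular $\starf=*_{\exp,1}$.
\end{THEOREM}
\begin{PROOF}
Consider the curve $s\mapsto(q,y)=(c(s),-sc'(s))$ in $TQ$. By rescaling (\ref{phichi}), along this curve $\phi=c(0)$ and $\chi=-sc'-s^2\nabla_sc'$. Applying $-s\nabla_s$ and using (\ref{ode}) we get
\[
-sq'=y,\qquad-s\nabla_sy=-\chi,\qquad-s\nabla_s\chi=sc'-s^3b(c')=-y+b(y).
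\]
Evaluation at $s=1$ gives the identities
\[
y^i\nabla_i\phi=\chi^k\partial_{y^k}\phi,\qquad y^i\nabla_i\chi-\chi^k\partial_{y^k}\chi=-y+b(y).
\]
The first one means $y^i\Xi_i=\chi$. Hence, by (\ref{Hdef}),
\[
\delta^*H=\eta\cdot(\chi-y^i\Xi_i)+p\cdot\big(y^i\nabla_i\chi-y^i\Xi_i^k\partial_{y^k}\chi\big)=-p\cdot y+p\cdot b(y).
\]
Comparing degrees, $\delta^*H_2=p\cdot b(y)$ and $\delta^*r=0$. By Lemma~\ref{bLem} the connection in Proposition~\ref{ConnProp} is the given $\nabla$. So $r$ solves both equations (\ref{req}), and the rest is part 3 of that proposition.
\end{PROOF}

\section{Classification of the homogeneous products of Weyl type}\label{ClassSec}

We now show that Section~\ref{OrderSec} produces all of $\mathcal N$, and then single out the Fedosov products.

\begin{LEMMA}\label{TransLem}
The group $\mathcal G$ acts simply transitively on $\mathcal N$ by $f*^Sg=e^{-S}(e^Sf*e^Sg)$.
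\end{LEMMA}
\begin{PROOF}
Homogeneity and Weyl type are clearly preserved. Naturality is preserved by the exponential of any series $\sum_{r\geq1}\lambda^rS_r$ with $S_r$ of order at most $r+1$ \cite[Prop.~2.3]{GR03}. Note that a vector field of degree less than $-1$ and a bivector field of degree less than $-2$ vanish. If $e^S$ fixes a product, the lowest term of $S$ is a vector field of degree at most $-2$. So the action is free.

Two members $*,*'$ of $\mathcal N$ agree in orders $0$ and $1$. Suppose they agree below order $r\ge2$. Then $C=M_r-M_r'$ is a differential Hochschild cocycle, so by the Hochschild-Kostant-Rosenberg theorem (see \cite{GR99})
\[
C(f,g)=\Pi(df,dg)+(S_rf)g+fS_rg-S_r(fg)
\]
with a bivector field $\Pi$ and a differential operator $S_r$. If $r$ is odd, $C=\Pi$ has degree $-r\le-3$ and vanishes.

If $r$ is even, $\Pi=0$. Then $S_r1=0$, and $S_r$ is unique up to a vector field. We fix it by requiring that its expansion in symmetrized $\nabla^0$-derivatives has no term of first order. By uniqueness and the homogeneity of $\nabla^0$, it is real and of degree $-r$. If it has order $k\ge2$, then $C$ has order $k-1$ in each argument, so $k\le r+1$. Acting on $*'$ with $\exp((\im\lambda/2)^rS_r)\in\mathcal G$ gives agreement in order $r$. The product of these transformations converges $\lambda$-adically in $\mathcal G$.
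\end{PROOF}

\begin{THEOREM}\label{ClassTheo}
Each $*_{\phi,a}$ extends to a natural homogeneous star product of Weyl type on $T^*Q$. Every such star product equals $*_{\phi,a}$ for exactly one formal exponential map $\phi$ and exactly one amplitude $a$.
\end{THEOREM}
\begin{PROOF}
Choose $\nabla_0$. By Theorem~\ref{SolveTheo}, $*_{\exp,1}=\starf\in\mathcal N$. By Proposition~\ref{OrbitProp}, the pairs $(\phi,a)$ correspond bijectively to the $S\in\mathfrak s$ through $\varrho_{\phi,a}=\varrho_{\exp,1}\circ e^S$. Then $*_{\phi,a}=(\starf)^S$, and Lemma~\ref{TransLem} applies.
\end{PROOF}

\begin{THEOREM}\label{FedTheo}
$*_{\phi,a}$ is a Fedosov product if and only if $a=1$.
\end{THEOREM}
\begin{PROOF}
For $a=1$ apply Proposition~\ref{ConnProp} with $\chi=\id$. For the converse we attach an invariant to a star product at a point $x=(q,p)$. Consider the bilinear form $(f,g)_x=(f*g)(x)$ modulo its left radical. In both cases below it descends to a non-degenerate form on this quotient, and there is a unique map $\nu$ of the quotient with $(f,g)_x=(g,\nu f)_x$.

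Let $P$ be the automorphism $(y,\eta)\mapsto(-y,-\eta)$ of $\W_x$. The formula for the Weyl product shows that $\sigma(w\circ z)$ is non-degenerate on $\W_x$ and that
\begin{equation}\label{parity}
\sigma(w\circ z)=\sigma(z\circ Pw).
\end{equation}
For any $\mathcal D$ as in (\ref{Dwide}), the map $\tau_x:f\mapsto\tau(f)(x)$ is onto $\W_x$. Indeed, by the recursion for $\tau$ \cite[Thm.~2.2]{BNW}, its part of total degree $k$ is a differential operator of order $k$ with the same principal part as the $k$-th Taylor term. So one can solve degree by degree and use Borel's lemma. For a Fedosov product the quotient is therefore $\W_x$ with the form $\sigma(w\circ z)$, and $\nu=P$. In particular $\nu^2=\id$.

Now let $\tau$ belong to $(\phi,\chi=\id)$. By (\ref{Hdef}) the vertical part of $\mathcal D\tau=0$ reads $\partial_{p_k}\tau=\partial_{\eta_k}\tau$. Put $w=\tau_x(\hat af)$ and $z=\tau_x(\hat ag)$. Then (\ref{hata}) gives
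\[
(f*_{\phi,a}g)(x)=\sigma\big(a^{-1}(q,\li\partial_\eta)(w\circ z)\big)=\sigma(u\circ w\circ z),\qquad u(y):=a(q,2y)^{-1}.
\]
Here we used $u\circ z=u(y+\frac{\im\lambda}2\partial_\eta)z$ and the evenness of $a$. The element $u$ is invertible, so the quotient is again $\W_x$, now with the form $\sigma(u\circ w\circ z)$. Since $Pu=u$, two applications of (\ref{parity}) give
\[
\sigma(u\circ w\circ z)=\sigma(z\circ u\circ Pw)=\sigma\big(u\circ z\circ(u\circ Pw\circ u^{-1})\big).
\]
Thus $\nu w=u\circ Pw\circ u^{-1}$, and $\nu^2$ is conjugation by $u^2$. If $*_{\phi,a}$ is a Fedosov product, then $u^2$ commutes with all $\eta_k$. It is then constant, and $a(q,\cdot)=1$ for every $q$.
\end{PROOF}

\section{Comparison of $\starf$ and $\starw$}\label{CompSec}

In this section we fix a torsion-free $\nabla_0$ and a real one-form $\alpha$ with $d\alpha=-\tr R_0$. We recall from \cite[Sects.~6, 7]{BNW} that
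\[
\srep(f)\psi=f(q,\li\partial_v)\psi(\exp_qv)\big|_{v=0},\qquad\wrep=\srep\circ N,\qquad N=e^{\frac{\lambda}{2\im}\Delta},
\]
\[
\Delta=\partial_{q^i}\partial_{p_i}+p_k\Gamma^k_{ij}\partial_{p_i}\partial_{p_j}+(\Gamma^j_{ji}+\alpha_i)\partial_{p_i},
\]
and that $\wrep$ is a representation of $\starw$ on functions on $Q$. Locally there is a positive density $\mu$ with $\nabla_0\mu=\alpha\otimes\mu$, unique up to a constant. Multiplication by $\mu^{1/2}$ therefore identifies operators on functions with operators on half-densities globally. We put $\frep:=\varrho_{\exp,1}$.

Along a geodesic $\gamma(t)=\exp_q(tv)$ we use a parallel frame and write $R(t)=R_0(\,\cdot\,,\dot\gamma)\dot\gamma$ and $R_v=R(0)$. Define
\[
\theta(s,t):=\det\frac{Y(s,t)}{t-s},\quad\text{where}\quad\partial_t^2Y+R(t)Y=0,\quad Y(s,s)=0,\quad\partial_tY(s,s)=\id .
\]
Then $\Theta(q,v):=\theta(0,1)$ is the Jacobian of $\exp_q$ at $v$ in parallel frames, the inverse of the Van Vleck determinant. We have $\theta(s,t)=\Theta(\gamma(s),(t-s)\dot\gamma(s))$. Following the terminology of \cite{RWW}, we call $\nabla_0$ \emph{formally simply harmonic} if $\Theta=1$ as a formal function. For an analytic connection this means $\Theta=1$ near the zero section.

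Let $W(t)$ be the $n\times2n$ matrix solution of the Jacobi equation with $\binom{W(0)}{W'(0)}=\id$. Liouville's formula gives $\det\binom{W(s)}{W'(s)}=1$. Since $W(t)$ is $Y(s,t)W'(s)$ plus a left multiple of $W(s)$,
\begin{equation}\label{rank}
(t-s)^n\,\theta(s,t)=\det\binom{W(s)}{W(t)} .
\end{equation}
In particular $\theta$ is symmetric. We set
\begin{equation}\label{Jdef}
J(q,v):=\frac{\theta(-\frac12,\frac12)}{\sqrt{\theta(-\frac12,0)\,\theta(0,\frac12)}}\;
\exp\Big(\frac12\int_0^{1/2}\alpha(\dot\gamma)\,dt-\frac12\int_{-1/2}^0\alpha(\dot\gamma)\,dt\Big),
\end{equation}
which is an amplitude.

\begin{THEOREM}\label{JTheo}
We have $\starw=*_{\exp,1/J}$ and
\[
\frep(f)=\wrep(\hat Jf)=\srep(N\hat Jf),\qquad f\starf g=\hat J^{-1}(\hat Jf\starw\hat Jg).
\]
\end{THEOREM}
\begin{PROOF}
By a partition of unity we may work in a chart, where $\mu=m|dq|$ and $\partial_i\log m=\Gamma^j_{ji}+\alpha_i$. Let $\Sigma=v^i\partial_{q^i}-\Gamma^k_{ij}v^iv^j\partial_{v^k}$ be the geodesic spray. By (\ref{transp}) the transpose of $m\Sigma m^{-1}$ is $-\li\Delta$. Hence $\langle Nf,F\mu\rangle=\langle f,(e^{-\Sigma/2}F)\mu\rangle$ for formal functions $F$. The operator $e^{-\Sigma/2}$ is the pull-back by the geodesic flow at time $-\frac12$. Taking $F=\psi_1(q)\psi_2(\exp_qv)$ we obtain, for functions $\psi_1,\psi_2$,
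\[
\int\psi_1\,\wrep(f)\psi_2\;\mu=\big\langle f,\psi_1(x_-)\psi_2(x_+)\,\mu\big\rangle,\qquad x_\pm=\gamma(\pm\tfrac12).
\]
Passing to half-densities and comparing with (\ref{rho}), we find $\wrep=\varrho_{\exp,a}$ with
\[
a^{-1}=\frac{\det dE}{\sqrt{j_-j_+}}\cdot\frac{\sqrt{m(x_-)m(x_+)}}{m(q)} .
\]
This expression does not depend on the frames used at $q,x_-,x_+$, so we evaluate it in a parallel frame. In the horizontal-vertical splitting of $TTQ$, the map $dE$ sends the initial data of a Jacobi field to its values at $t=\mp\frac12$. So $\det dE=\theta(-\frac12,\frac12)$ by (\ref{rank}). Moreover $j_\pm=\theta(0,\pm\frac12)$ and $\frac d{dt}\log m=\alpha(\dot\gamma)$. Thus $a^{-1}=J$, and the rest follows from (\ref{hata}) and Theorem~\ref{SolveTheo}.
\end{PROOF}

To analyse $J$, choose along $\gamma$ functions $\beta,B$ with $\beta'=\alpha(\dot\gamma)$ and $B'=\beta$, and put
\[
K(s,t):=\log\theta(s,t)+\beta(s)+\beta(t)-2\,\frac{B(t)-B(s)}{t-s}.
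\]
This function is smooth near the diagonal and vanishes on it. The terms in $B$ cancel in the combination below, and (\ref{Jdef}) gives
\[
\log J\big(\gamma(s),2t\dot\gamma(s)\big)=K(s-t,s+t)-\tfrac12K(s-t,s)-\tfrac12K(s,s+t).
\]
Consequently, if $K(s,t)=k(s)(t-s)^r+O((t-s)^{r+1})$ for all $s$, then
\begin{equation}\label{lead}
\log J\big(\gamma(s),t\dot\gamma(s)\big)=(1-2^{-r})\,k(s)\,t^r+O(t^{r+1}).
\end{equation}

\begin{THEOREM}\label{EqualTheo}
For any torsion-free $\nabla_0$ and any admissible $\alpha$ the following are equivalent:
\begin{enumerate}
\item $\starw=\starf$.
\item $\starw$ is a Fedosov product, for some connection and some $r$ in (\ref{Dwide}).
\item $J=1$ as a formal function.
\item $\nabla_0$ is formally simply harmonic and $\alpha$ is Killing, i.e.\ $({\nabla_0}_X\alpha)(X)=0$ for all $X$.
\end{enumerate}
If they fail and the lowest term of $J-1$ has degree $r$, then $\starw$ and $\starf$ first differ in order $\lambda^r$.
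\end{THEOREM}
\begin{PROOF}
The first three statements are equivalent by Theorems~\ref{JTheo} and \ref{FedTheo}. By (\ref{lead}) and induction on $r\geq1$, the third holds if and only if $K$ vanishes to infinite order on the diagonal for every geodesic. If $\alpha$ is Killing, $\beta$ is affine and $K=\log\theta$. So it remains to show that the third statement forces $\alpha$ to be Killing.

If $K$ vanishes to infinite order, the Taylor series at $s=t=0$ satisfy
\[
(t-s)^n\exp\Big(2\,\frac{B(t)-B(s)}{t-s}\Big)=e^{\beta(s)}e^{\beta(t)}\det\binom{W(s)}{W(t)}
\]
by (\ref{rank}). By Laplace expansion the right side is a finite sum of products of a series in $s$ and a series in $t$. Lemma~\ref{RankLem} then gives $0=B'''(0)=({\nabla_0}_v\alpha)(v)$.

Finally, let $J_r$ be the lowest term of $J-1$, so that $r\ge2$. Then $\hat J=\id+(\li)^rJ_r(q,\partial_p)+\cdots$, and $J_r(q,\partial_p)$ is not a derivation of the pointwise product. This proves the last claim.
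\end{PROOF}

\begin{LEMMA}\label{ExpLem}
Put $\Ric_\alpha(v):=\Ric_0(v,v)-({\nabla_0}_v\alpha)(v)$. Then $\log J=-\frac18\Ric_\alpha(v)+O(v^4)$. If $\Ric_\alpha$ vanishes identically, then $\log J=-\frac1{192}\tr R_v^2+O(v^6)$.
\end{LEMMA}
\begin{PROOF}
Iterating the integral form of the Jacobi equation gives
\[
\frac{Y(s,t)}{t-s}=\id-\int_s^t\frac{(t-u)(u-s)}{t-s}R(u)\,du+\frac{(t-s)^4}{120}R(s)^2+O((t-s)^5).
\]
We take $\tr\log$ and use $\frac1{120}-\frac1{72}=-\frac1{180}$. After two integrations by parts, the terms of $K$ containing $\beta$ and $B$ equal $\int_s^t\frac{(t-u)(u-s)}{t-s}\beta''(u)\,du$. Hence
\[
K(s,t)=-\int_s^t\frac{(t-u)(u-s)}{t-s}\Ric_\alpha(\dot\gamma(u))\,du-\frac{(t-s)^4}{180}\tr R(s)^2+O((t-s)^5).
\]
Now apply (\ref{lead}) with $r=2$ and $r=4$, and recall that $J$ is even.
\end{PROOF}

The quadratic term reproduces the second order difference computed at the end of \cite[Sect.~7]{BNW}.

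\begin{COROLLARY}\label{MetricCor}
Let $\nabla_0$ be the Levi-Civita connection of a Riemannian or Lorentzian metric, so that $\alpha$ is closed. Exactly one of the following holds.
\begin{enumerate}
\item $\Ric_0\ne\nabla_0\alpha$, and $\starw$, $\starf$ differ in order $\lambda^2$.
\item The metric is a non-flat steady Ricci soliton, $\Ric_0=\nabla_0\alpha$. The products agree through order $\lambda^3$ and differ in order $\lambda^4$.
\item The metric is flat, $\alpha$ is parallel, and $\starw=\starf$.
\end{enumerate}
Only in the last case is $\starw$ a Fedosov product. The second case occurs for every non-flat Ricci-flat metric with $\alpha=0$.
\end{COROLLARY}
\begin{PROOF}
By Theorem~\ref{EqualTheo} and Lemma~\ref{ExpLem} we only need that $\tr R_v^2\equiv0$ implies flatness, which is classical. Take $v\neq0$, timelike in the Lorentzian case. Then $R_v$ annihilates $v$ and is self-adjoint on the definite space $v^\perp$, so $\tr R_v^2=0$ gives $R_v=0$. As $R_v$ is quadratic in $v$, it vanishes for all $v$, and hence $R_0=0$.
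\end{PROOF}

\noindent{\bf Remark:} The balanced geodesic Weyl quantization of \cite{DLS} has $\mathcal U=E^*$ with $\phi=\exp$. Its amplitude is thus given by $a^{-2}=\theta(-\frac12,\frac12)/\big(\theta(-\frac12,0)\theta(0,\frac12)\big)$. The argument leading to (\ref{lead}) applies to $\log\theta$, now with the factor $1-2^{1-r}$ and $r\ge2$. So the balanced product, too, is a Fedosov product exactly when $\nabla_0$ is formally simply harmonic.

\section{Example: Gutt's product on the cotangent bundle of a Lie group}\label{LieSec}

Let $G$ be a connected Lie group with the connection ${\nabla_0}_XY=\frac12[X,Y]$ on left-invariant vector fields, and let $\alpha=0$. This choice is admissible, and $\starw$ is then the star product of Gutt \cite{Gut}, by \cite[Lemma~8.3, Prop.~8.6]{BNW}.

\begin{PROPOSITION}
On $T^*G$ we have $J(q,v)=\det\cosh(\frac14\ad_v)$. Gutt's product is a Fedosov product if and only if $G$ is nilpotent, and then it equals $\starf$. Otherwise it first differs from $\starf$ in order $\lambda^{2k}$, where $k\geq1$ is minimal such that $\tr\ad_v^{2k}$ is not identically zero. Every $k\ge1$ occurs.
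\end{PROPOSITION}
\begin{PROOF}
The curvature $R_0(X,Y)Z=-\frac14[[X,Y],Z]$ is parallel, so $R(t)=-\frac14\ad_v^2$ and
\[
\theta(s,t)=\det\frac{\sinh(\frac{t-s}2\ad_v)}{\frac{t-s}2\ad_v}.
\]
Inserting this in (\ref{Jdef}) gives the formula for $J$. All Taylor coefficients of $\log\cosh$ of positive even degree are non-zero. So the lowest term of $\log J$ is a non-zero multiple of $\tr\ad_v^{2k}$, and $J=1$ exactly when every $\ad_v$ is nilpotent. Now use Engel's theorem and Theorem~\ref{EqualTheo}.

For the last claim take the Lie algebra $\mathbb R\ltimes\mathbb R^{2k}$, where the generator permutes a basis of $\mathbb R^{2k}$ cyclically. Then $\tr\ad_v^l$ vanishes identically for $0<l<2k$ but not for $l=2k$.
\end{PROOF}

Thus $\starw=\starf$ does occur for curved connections, namely on nilpotent groups of step at least three. Moreover the bound four of Corollary~\ref{MetricCor} has no dimension-free analogue for general connections.

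\appendix
\section{Power series of finite rank}

The following lemma was used in the proof of Theorem~\ref{EqualTheo}.

\begin{LEMMA}\label{RankLem}
Let $B\in\mathbb C[[t]]$, $n\geq0$, and put $X(s,t)=2\frac{B(t)-B(s)}{t-s}$. Suppose that
\[
F(s,t):=(t-s)^ne^{X(s,t)}=\sum_{i=1}^df_i(s)g_i(t)
\]
with formal power series $f_i,g_i$. Then $B$ is a polynomial of degree at most two.
\end{LEMMA}
\begin{PROOF}
We first show that $B$ is algebraic. The $d+1$ vectors $(g_i^{(k)})_i$, $0\le k\le d$, are linearly dependent over $\mathbb C((t))$. Hence $\sum_{k=0}^lc_k(t)\partial_t^kF=0$ with $c_k\in\mathbb C[[t]]$ and $c_l\ne0$. We have $\partial_t^kF=P_k|_{z=B(s)}\,F$, where $P_0=1$ and
\[
P_1=\frac{n+2B'(t)}{t-s}+\frac{2z-2B(t)}{(t-s)^2},\qquad P_{k+1}=\partial_tP_k+P_1P_k .
\]
The polynomial $P_k$ has degree exactly $k$ in $z$. So $(t-s)^{2l}\sum_kc_kP_k$ is a non-zero element of $\mathbb C[[t]][s,z]$ which vanishes for $z=B(s)$. A non-zero coefficient of a power of $t$ gives an algebraic equation for $B$ over $\mathbb C(s)$. Algebraic power series converge. Thus $B$ is holomorphic near $0$, and $\mathbb F=\mathbb C(t,B(t))$ is the function field of a compact Riemann surface.

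The Taylor coefficients of $F$ with respect to $s$ span a space of dimension at most $d$. This space contains $F(s,\cdot)$ for all small $s$. Choose distinct small $s_0,\dots,s_d$ and put $X_j=X(s_j,\cdot)\in\mathbb F$. Then the $e^{X_j}$ are linearly dependent over $\mathbb F$.

Take a relation with as few terms as possible. After renumbering and dividing by its first term, it reads $1+\sum_{j\ge1}h_je^{X_j-X_0}=0$, with $h_j\in\mathbb F$ and $h_1\ne0$. Differentiation gives a shorter relation, which must be trivial. Hence $d(X_1-X_0)=-dh_1/h_1$. The right side has at most simple poles on the Riemann surface, whereas a pole of $X_1-X_0$ would give a pole of order at least two on the left. So $X_1-X_0$ has no poles and is constant. Multiplying by $(t-s_0)(t-s_1)$ shows that $(s_1-s_0)B(t)$ is a polynomial of degree at most two.
\end{PROOF}

\end{document}
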